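\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumptions}{Standing assumptions}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\L}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the dynamical blanket time bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The blanket time of an orbit is the first time at which every ball of radius $\delta$ has received at least a proportion $1-\epsilon$ of its expected number of visits. For Gibbs measures of full-branched expanding interval maps, Jurga and Todd showed that its expectation is $O(\epsilon^{-2-1/d}\delta^{-D}\log(1/\delta))$, where $d$ and $D$ are the extreme scaling exponents of the measure.

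We give a short proof of their theorem which uses no inducing, spectral perturbation or multifractal analysis. One explicit test function for the transfer operator gives a Chernoff bound for the number of visits to any interval, and a union bound over a grid of quantiles finishes the proof. Replacing the grid by a dyadic one improves the dependence on $\epsilon$ to $\epsilon^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a map of a compact interval $I$ which preserves a fully supported ergodic probability measure $\mu$, and write $S_Ng=\sum_{i=0}^{N-1}g\circ f^i$. A typical orbit eventually enters every ball of a given radius, and in the long run it visits each ball with the frequency prescribed by $\mu$. Two waiting times measure the speed of these processes. For $\delta,\epsilon\in(0,1)$, the \emph{cover time} $\C_\delta(x)$ is the least $N$ for which $\{x,\ldots,f^{N-1}x\}$ is $\delta$-dense in $I$, and the \emph{blanket time} is
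\[
\B_\delta^{1-\epsilon}(x):=\min\bigl\{N\ge1:\ S_N\one_{B(y,\delta)}(x)\ge(1-\epsilon)N\mu(B(y,\delta))\ \text{ for all }y\in I\bigr\}.
\]
Here balls are taken in $I$, and $\min\emptyset=\infty$. This paper concerns upper bounds for $\E_\mu\B_\delta^{1-\epsilon}$.

\subsection{Historical context and motivation}

Blanket times originate in the study of random walks on finite graphs. Winkler and Zuckerman \cite{WZ} conjectured that the expected blanket time exceeds the expected cover time by at most a factor depending only on $\epsilon$, and Ding, Lee and Peres \cite{DLP} proved this. Jurga and Todd brought cover times to dynamics in \cite{JT25}, and blanket times in \cite{JT26}.

The bound on the blanket time in \cite{JT26} rests on two substantial estimates. One is a large deviation bound for successive hitting times, obtained from the thermodynamic formalism of first return maps. The other is the construction, by multifractal analysis, of an economical family of intervals approximating all $\delta$-balls. Our aim is to show that the theorem can be reached without either.

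\textbf{Notation:} We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on the map and the potential. The length of an interval $J$ is $|J|$.

\subsection{The systems and the results}

We work in the setting of \cite{JT26}.

\begin{assumptions}
The interval $I$ is partitioned into finitely many subintervals. On each of them $f$ is uniformly expanding and extends to a $C^2$ diffeomorphism from the closure onto $I$, and the iterates of $f$ have uniformly bounded distortion. The potential $\phi:I\to\R$ is H\"older on each subinterval, and $\mu$ is its invariant Gibbs measure.
\end{assumptions}

As in \cite{JT26}, set
\begin{equation}\label{eq:dims}
d:=\lim_{r\to0}\frac{\log\max_{y\in I}\mu(B(y,r))}{\log r},\qquad
D:=\lim_{r\to0}\frac{\log\min_{y\in I}\mu(B(y,r))}{\log r}.
\end{equation}
The main theorem of that paper, \cite[Theorem 1.3]{JT26}, is the estimate
\begin{equation}\label{eq:JT}
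\E_\mu\B_\delta^{1-\epsilon}\lesssim\epsilon^{-2-1/d}\,\delta^{-D}\log(1/\delta).
\end{equation}
Since $\B_\delta^{1-\epsilon}\ge1$, it is to be read with $\delta$ bounded away from $1$, say $\delta\le1/2$. We prove it in the following stronger form.

\begin{thm}\label{thm:main}
Under the standing assumptions, for all $\epsilon,\delta\in(0,1)$,
\[
\E_\mu\B_\delta^{1-\epsilon}\lesssim\epsilon^{-2}\,\delta^{-D}\log\frac{2}{\epsilon\delta}.
\]
\end{thm}

This implies \eqref{eq:JT}, because for $\delta\le 1/2$,
\[
\log\frac2{\epsilon\delta}\lesssim\Bigl(1+\log\frac1\epsilon\Bigr)\log\frac1\delta\lesssim\epsilon^{-1/d}\log\frac1\delta .
\]
A variation in the last step of the proof removes $\epsilon$ from the logarithm. This refinement is not needed for \eqref{eq:JT}.

\begin{thm}\label{thm:sharp}
Under the standing assumptions, for all $\epsilon,\delta\in(0,1)$,
\[
\E_\mu\B_\delta^{1-\epsilon}\lesssim\epsilon^{-2}\,\delta^{-D}\log\frac2\delta.
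\]
\end{thm}

The factor $\epsilon^{-2}$ is the one known for graphs. In \cite[Theorem 2.1]{JT26} it was obtained for the easier problem of blanketing one fixed minimal cover of $I$. We do not address lower bounds in terms of $\epsilon$.

If $\mu$ is absolutely continuous, then $D=1$ and $\E_\mu\C_\delta\gtrsim\delta^{-1}\log(1/\delta)$ for small $\delta$ by \cite{JT25} (see \cite[(1.3)]{JT26}). An orbit which blankets also covers, so Theorem~\ref{thm:sharp} gives \cite[Corollary 1.4]{JT26} with $\epsilon^{-2}$ in place of $\epsilon^{-3}$.

\begin{cor}
If $\mu$ is absolutely continuous, then $\E_\mu\C_\delta\le\E_\mu\B_\delta^{1-\epsilon}\lesssim\epsilon^{-2}\,\E_\mu\C_\delta$ for all $\epsilon\in(0,1)$ and all sufficiently small $\delta$.
\end{cor}

\textit{Structure of the paper.} In \S\ref{sec:outline} we outline the argument and state its key estimate, Proposition~\ref{prop:tail}. The facts we need about Gibbs measures are in \S\ref{sec:properties}. The theorems are deduced in \S\ref{sec:main}, and Proposition~\ref{prop:tail} is proved in \S\ref{sec:tail}.

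\section{Proof outline and key proposition}\label{sec:outline}

\subsection{The argument}

If $\B_\delta^{1-\epsilon}(x)>N$, then some ball has had too few visits at time $N$. We estimate the number of visits at this fixed time, so hitting times and first return maps never appear.

\begin{prop}\label{prop:tail}
There is $M\ge1$ such that for every interval $J\subset I$, every $N\ge1$ and every $\eta>0$,
\[
\mu\bigl(S_N\one_J\le(1-\eta)N\mu(J)\bigr)\le M\exp\Bigl(-\frac{\eta^2N\mu(J)}{4M}\Bigr).
\]
\end{prop}

Up to the value of $M$, this is Chernoff's bound for independent samples. It holds for all intervals, so we are free to discretise $I$ by measure rather than by length or by cylinders. We cut $I$ into about $\epsilon^{-1}\delta^{-D}$ cells of equal measure and take a union bound over all intervals made of cells.

This family is wasteful, but that costs little. We use the union bound only at those times $N$ for which it is less than $1$, and then the size of the family enters the expectation through its logarithm (Lemma~\ref{lem:sum}). In \cite{JT26} the family contributes a multiplicative factor, and multifractal analysis is needed to keep that factor bounded as $\delta\to0$.

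\subsection{Relation to earlier work}

The scheme of a Chernoff bound followed by a union bound comes from \cite{WZ} and \cite{JT26}. The approximation of balls from inside by a finite family is also used in \cite{JT26}. Quantile grids and dyadic chaining are standard tools for empirical processes \cite{VW}. Lemma~\ref{lem:mass} is the lower bound in \cite[Lemma 3.1]{JT26}, and we reprove it using their idea of repeating a word.

Inequalities like Proposition~\ref{prop:tail} are known for Markov chains with an $L^2$ spectral gap or with mixing in total variation \cite{Lez,Pau}, but the chain defined by the transfer operator of $f$ has neither property. Our proof combines two classical devices. One is the Poisson equation, which Glynn and Ormoneit \cite{GO} used to prove a Hoeffding inequality. (A Hoeffding inequality would have $\mu(J)^2$ in the exponent, which is too weak here.) The other is the bounding of exponential moments by a positive test function, in the manner of Donsker and Varadhan \cite{DV}. Measuring dependence against intervals alone, as in Lemma~\ref{lem:mix}, is an idea developed by Dedecker and Prieur \cite{DP}.

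\section{Properties of the systems and measures}\label{sec:properties}

Label the branches of $f$, of which there are at least two. For a word $w$ of length $k$, let $Z_w$ be the corresponding closed \emph{$k$-cylinder}, which $f^k$ maps onto $I$. The only $0$-cylinder is $I$. We use the following standard facts: there are $K\ge1$ and $\theta\in(0,1)$ such that for all words $u,w$, all $k$-cylinders $Z$, all $n\ge k$ and all Borel sets $E$,
\begin{gather}
|Z_{uw}|\ge K^{-1}|Z_u|\,|Z_w|,\qquad \mu(Z_{uw})\le K\mu(Z_u)\mu(Z_w),\label{eq:mult}\\
0<\mu(Z)\le\theta^k,\label{eq:small}\\
\bigl|\mu(Z\cap f^{-n}E)-\mu(Z)\mu(E)\bigr|\le K\theta^{n-k}\mu(Z)\mu(E).\label{eq:psi}
\end{gather}

The inequalities \eqref{eq:mult} are immediate from bounded distortion and the Gibbs property, respectively. The Gibbs property also shows that each of the $(k+1)$-cylinders in a $k$-cylinder carries at least a fixed proportion $c>0$ of its measure. Each therefore carries at most a proportion $1-c$, which gives \eqref{eq:small}. In particular $\mu$ has full support and no atoms, so endpoints of intervals do not affect measures. Finally, \eqref{eq:psi} is the exponential $\psi$-mixing of Gibbs measures for H\"older potentials \cite[Chapter 1, proof of Proposition 1.14]{Bow}, transferred from the full shift by the usual coding.

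\begin{lma}\label{lem:mass}
There is $a\in(0,1)$ such that $\mu(B(y,\delta))\ge a\delta^D$ for all $y\in I$ and $\delta\in(0,1)$.
\end{lma}

\begin{proof}
In a nested sequence of cylinders of orders $1,2,\ldots$ containing $y$, let $Z_w$ be the first of length less than $\delta$. Then $Z_w\subset B(y,\delta)$. By \eqref{eq:mult}, $|Z_w|\ge\kappa\delta$, where $\kappa=K^{-1}\min_i|Z_i|$ and the minimum is over the $1$-cylinders.

Put $s=\kappa\delta/K<1$. By \eqref{eq:mult} again, the cylinder of the $j$-fold repetition $w\cdots w$ has length at least $s^j$ and measure at most $(K\mu(Z_w))^j$. Hence
\[
\min_{z\in I}\mu\bigl(B(z,s^j/2)\bigr)\le(K\mu(Z_w))^j .
\]
By \eqref{eq:dims}, the $j$th root of the left side tends to $s^D$ as $j\to\infty$. So $\mu(B(y,\delta))\ge\mu(Z_w)\ge K^{-1}(\kappa/K)^D\delta^D$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{lma}\label{lem:sum}
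Let $A\ge1$ and $c>0$. If $\mu(\B_\delta^{1-\epsilon}>N)\le Ae^{-cN}$ for all $N\ge1$, then $\E_\mu\B_\delta^{1-\epsilon}\le1+(1+\log A)/c$.
\end{lma}

\begin{proof}
The expectation equals $1+\sum_{N\ge1}\mu(\B_\delta^{1-\epsilon}>N)$, and the sum is at most $\int_0^\infty\min\{1,Ae^{-cs}\}\,ds=(1+\log A)/c$.
\end{proof}

Throughout this section $m:=a\delta^D$, so every $\delta$-ball has measure at least $m$ by Lemma~\ref{lem:mass}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\mu$ has no atoms, we can partition $I$ into $L=\lceil4/(\epsilon m)\rceil$ intervals of measure $1/L$, which we call cells. Suppose that $\B_\delta^{1-\epsilon}(x)>N$. Then some $\delta$-ball $B$ satisfies $S_N\one_B(x)<(1-\epsilon)N\mu(B)$. Let $J$ be the union of the cells contained in $B$. At most two other cells meet $B$, so $J$ is an interval with
\[
\mu(J)\ge\mu(B)-\epsilon m/2\ge(1-\epsilon/2)\mu(B)\ge m/2 .
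\]
Since $1-\epsilon\le(1-\epsilon/2)^2$, it follows that
\[
S_N\one_J(x)\le S_N\one_B(x)\le(1-\epsilon/2)N\mu(J).
\]
At most $L^2$ intervals are unions of cells. Applying Proposition~\ref{prop:tail} with $\eta=\epsilon/2$ to those of measure at least $m/2$ gives
\[
\mu(\B_\delta^{1-\epsilon}>N)\le L^2M\exp\Bigl(-\frac{\epsilon^2mN}{32M}\Bigr).
\]
By Lemma~\ref{lem:sum},
\[
\E_\mu\B_\delta^{1-\epsilon}\le1+\frac{32M}{\epsilon^2m}\bigl(1+\log(L^2M)\bigr)\lesssim\epsilon^{-2}\delta^{-D}\log\frac2{\epsilon\delta}.\qedhere
\]
\end{proof}

For the refinement we use cells of all sizes, and allow smaller cells a larger relative error.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $p=1/\lceil1/m\rceil\in[m/2,m]$. Let $\Q_0$ be a partition of $I$ into intervals of measure $p$, and obtain $\Q_{j+1}$ by splitting each cell of $\Q_j$ into two intervals of equal measure. Put $\eta_j=\frac\epsilon8(\frac32)^j$, fix $N$, and suppose that
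\begin{equation}\label{eq:good}
S_N\one_Q(x)\ge(1-\eta_j)N\mu(Q)\qquad\text{for all }j\ge0\text{ and }Q\in\Q_j .
\end{equation}

Up to a null set, a $\delta$-ball $B$ is the disjoint union of the maximal cells contained in it. For $j\ge1$ at most two of these lie in $\Q_j$. Indeed, at most two cells of $\Q_{j-1}$ meet $B$ without being contained in it, and each of them has at most one half inside $B$. Summing \eqref{eq:good} over the maximal cells and using $p\le\mu(B)$,
\[
N\mu(B)-S_N\one_B(x)\le N\Bigl(\eta_0\mu(B)+2\sum_{j\ge1}\eta_j2^{-j}p\Bigr)=\frac{\epsilon N}8\bigl(\mu(B)+6p\bigr)\le\epsilon N\mu(B).
\]
Thus \eqref{eq:good} implies $\B_\delta^{1-\epsilon}(x)\le N$.

Write $u=\epsilon^2pN/(256M)$. By Proposition~\ref{prop:tail} and the inequality $(9/8)^j\ge1+j/8$,
\[
\mu(\B_\delta^{1-\epsilon}>N)\le\sum_{j\ge0}\frac{2^j}p\,Me^{-u(9/8)^j}\le\frac Mp\,e^{-u}\sum_{j\ge0}\bigl(2e^{-u/8}\bigr)^j .
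\]
If $u\ge12$, the last sum is at most $2$. Hence $\mu(\B_\delta^{1-\epsilon}>N)\le e^{12}Mp^{-1}e^{-u}$ for all $N$, this bound being trivial when $u<12$. Lemma~\ref{lem:sum} now gives
\[
\E_\mu\B_\delta^{1-\epsilon}\le1+\frac{256M}{\epsilon^2p}\Bigl(13+\log\frac Mp\Bigr)\lesssim\epsilon^{-2}\delta^{-D}\log\frac2\delta.\qedhere
\]
\end{proof}

\section{Proof of the large deviation estimate}\label{sec:tail}

Let $\L:L^\infty(\mu)\to L^\infty(\mu)$ be the transfer operator of $f$ with respect to $\mu$, defined by
\[
\int(\L g)\,G\,d\mu=\int g\cdot(G\circ f)\,d\mu\qquad\text{for all }G\in L^1(\mu).
\]
It is positive and $\L1=1$, so it does not increase the norm. Relations between functions below hold $\mu$-almost everywhere.

\begin{lma}\label{lem:mix}
There is $H<\infty$ such that $\sum_{n\ge1}\|\L^n\one_J-\mu(J)\|_\infty\le H$ for every interval $J\subset I$.
\end{lma}

\begin{proof}
Given $n$, let $k=\lfloor n/2\rfloor$. Choose unions of $k$-cylinders $J^-\subset J\subset J^+$ (up to endpoints) which differ by at most two cylinders. By \eqref{eq:small}, $\mu(J^+\setminus J^-)\le2\theta^k$. By duality, \eqref{eq:psi} says that $|\L^n\one_Z-\mu(Z)|\le K\theta^{n-k}\mu(Z)$ for each $k$-cylinder $Z$. Summing over the cylinders in $J^\pm$ gives $|\L^n\one_{J^\pm}-\mu(J^\pm)|\le K\theta^k$. Since $\L^n\one_{J^-}\le\L^n\one_J\le\L^n\one_{J^+}$, we obtain
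\[
|\L^n\one_J-\mu(J)|\le(K+2)\theta^{\lfloor n/2\rfloor},
\]
which is summable in $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Let $M=2H+1$ and $t>0$, and define
\[
v:=\frac1t+1+H-\sum_{n\ge1}\bigl(\L^n\one_J-\mu(J)\bigr).
\]
Lemma~\ref{lem:mix} bounds the series, and applying $\L$ shifts it by one term. This gives
\begin{equation}\label{eq:v}
\frac1t+1\le v\le\frac1t+M,\qquad\L(v-\one_J)=v-\mu(J).
\end{equation}

We now turn both subtractions in \eqref{eq:v} into multiplications. The lower bound on $v$ gives $1-1/v\ge1/(1+t)\ge e^{-t}$, so
\[
v\,e^{-t\one_J}\le v-\one_J .
\]
The upper bound gives $1/v\ge t/(1+Mt)\ge t-Mt^2$, so
\[
v-\mu(J)\le v\,e^{-\mu(J)/v}\le\lambda v,\qquad\text{where }\lambda:=e^{-\mu(J)(t-Mt^2)}.
\]
By \eqref{eq:v} and the positivity of $\L$, therefore, $\L(v\,e^{-t\one_J})\le\lambda v$. Since $S_{n+1}\one_J=\one_J+(S_n\one_J)\circ f$, for every $n\ge0$ we have
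\[
\int v\,e^{-tS_{n+1}\one_J}\,d\mu=\int\L\bigl(v\,e^{-t\one_J}\bigr)\,e^{-tS_n\one_J}\,d\mu\le\lambda\int v\,e^{-tS_n\one_J}\,d\mu .
\]
The upper and lower bounds on $v$ in \eqref{eq:v} have ratio at most $M$, so iterating yields $\int e^{-tS_N\one_J}\,d\mu\le M\lambda^N$. By Markov's inequality,
\[
\mu\bigl(S_N\one_J\le(1-\eta)N\mu(J)\bigr)\le M\lambda^Ne^{t(1-\eta)N\mu(J)}=M\exp\bigl(N\mu(J)(Mt^2-\eta t)\bigr).
\]
Taking $t=\eta/(2M)$ completes the proof.
\end{proof}

\begin{thebibliography}{JT26}

\bibitem[Bow]{Bow} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975; second revised edition, 2008.

\bibitem[DP]{DP} J. Dedecker and C. Prieur, \emph{New dependence coefficients. Examples and applications to statistics}, Probab. Theory Related Fields \textbf{132} (2005), 203--236.

\bibitem[DLP]{DLP} J. Ding, J. R. Lee and Y. Peres, \emph{Cover times, blanket times, and majorizing measures}, Ann. of Math. (2) \textbf{175} (2012), 1409--1471.

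\bibitem[DV]{DV} M. D. Donsker and S. R. S. Varadhan, \emph{On a variational formula for the principal eigenvalue for operators with maximum principle}, Proc. Nat. Acad. Sci. U.S.A. \textbf{72} (1975), 780--783.

\bibitem[GO]{GO} P. W. Glynn and D. Ormoneit, \emph{Hoeffding's inequality for uniformly ergodic Markov chains}, Statist. Probab. Lett. \textbf{56} (2002), 143--146.

\bibitem[JT25]{JT25} N. Jurga and M. Todd, \emph{Cover times in dynamical systems}, arXiv:2204.05008.

\bibitem[JT26]{JT26} N. Jurga and M. Todd, \emph{Dynamical blanket times}, arXiv:2606.18926.

\bibitem[Lez]{Lez} P. Lezaud, \emph{Chernoff-type bound for finite Markov chains}, Ann. Appl. Probab. \textbf{8} (1998), 849--867.

\bibitem[Pau]{Pau} D. Paulin, \emph{Concentration inequalities for Markov chains by Marton couplings and spectral methods}, Electron. J. Probab. \textbf{20} (2015), no. 79, 1--32.

\bibitem[VW]{VW} A. W. van der Vaart and J. A. Wellner, \emph{Weak convergence and empirical processes}, Springer, 1996.

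\bibitem[WZ]{WZ} P. Winkler and D. Zuckerman, \emph{Multiple cover time}, Random Structures Algorithms \textbf{9} (1996), 403--411.

\end{thebibliography}

\end{document}
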